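# Berge path and cycle decompositions of complete hypergraphs: a short proof for all orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Javadi, Khodadadpour and Omidi proved that the complete $k$-uniform multi-hypergraph $\mu K_n^{(k)}$, with $3\le k<n$, decomposes into Berge paths and cycles of any prescribed lengths satisfying the obvious necessary conditions, provided that $n$ is at least $108$, $54$ or $38$ for $k=3$, $k=4$ or $k\ge5$ respectively. We give a short proof from first principles that needs no such lower bound on $n$. In particular, the conjecture of Bermond, Germa, Heydemann and Sotteau on decompositions into Hamilton Berge cycles holds without exception.

## 1. Introduction

Let $V$ be a set of $n$ vertices. The multi-hypergraph $\mu K_n^{(k)}$ has $\mu$ copies of each $k$-subset of $V$ as its *hyperedges*. Different copies count as different hyperedges.

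A *Berge path* of length $\ell$ is a sequence $v_1,K_1,v_2,\dots,K_\ell,v_{\ell+1}$ of distinct vertices and distinct hyperedges with $v_i,v_{i+1}\in K_i$ for all $i$. A *Berge cycle* of length $\ell\ge2$ is defined in the same way, except that $v_{\ell+1}=v_1$. It is *Hamilton* if $\ell=n$. A family of Berge paths and cycles is a *decomposition* if it uses every hyperedge exactly once.

**Theorem.** *Let $3\le k\le n$ and $\mu\ge1$. Let $m_1,\dots,m_s\in\{2,\dots,n\}$ and $n_1,\dots,n_t\in\{1,\dots,n-1\}$ satisfy*
$$\sum_{i=1}^s m_i+\sum_{j=1}^t n_j\le\mu\binom nk. \tag{1}$$
*Then $\mu K_n^{(k)}$ contains Berge cycles of lengths $m_1,\dots,m_s$ and Berge paths of lengths $n_1,\dots,n_t$, no two of which share a hyperedge. If equality holds in (1), they form a decomposition.*

Taking $\mu=1$, $t=0$ and all $m_i=n$ gives the statement conjectured by Bermond, Germa, Heydemann and Sotteau [3].

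**Corollary.** *If $3\le k<n$ and $n$ divides $\binom nk$, then $K_n^{(k)}$ has a decomposition into Hamilton Berge cycles.*

### Previous results

The Corollary was proved for $k=3$ by Bermond [2] and Verrall [10]. Kühn and Osthus [9] proved it for $k=4$, $n\ge30$ and for $k\ge5$, $n\ge20$.

The best previous general result is the main theorem of Javadi, Khodadadpour and Omidi [8]. It is the decomposition statement of the Theorem for $k<n$, under the additional assumption that $n\ge108$ if $k=3$, $n\ge54$ if $k=4$, and $n\ge38$ if $k\ge5$. Their proof has three parts.

1. They build a multigraph with nearly equal edge multiplicities that decomposes into paths and cycles of the required lengths. This uses Bryant's path packing theorem [4] and a cycle packing theorem, which they derive from the cycle decomposition theorem for complete multigraphs [6]. The latter rests on the solution of Alspach's conjecture [7].
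2. They match the edges of this multigraph to hyperedges. Hall's condition is checked with Kruskal–Katona estimates, separately for $k=3$, $k=4$ and $5\le k\le n-3$.
3. They give two further constructions for $k=n-2$ and $k=n-1$.

Bahmanian and Haghshenas [1] treated cycles of arbitrary lengths for $k\ge n/2+2$, using a version of Baranyai's theorem and a theorem on long cycles in bipartite graphs. Their cycles are in addition almost regular. They also extended the method of [9] to cycles of a fixed length dividing $n(n-1)$, lowering the bound $30$ above to $23$.

### What is new

The proof below uses none of these theorems, not even Hall's, and involves no estimates. It is a single extremal argument, based on the fact that a connected graph of maximum degree at most two has at most two vertices of degree less than two. It also removes the lower bounds on $n$. To my knowledge, neither the Theorem nor the Corollary was previously known for all $n$.

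Two ideas are borrowed. Viewing a Berge cycle as a graph cycle whose edges are matched to hyperedges is the starting point of [9] and [8]. The switch in Section 2 adapts the Kempe-chain style cycle switching of Bryant, Horsley and Maenhaut [5], and we prove what we need about it.

The new step is to change the cycles and the matching together, rather than fixing the cycles first. A hyperedge that contains both switched vertices is then a dead end for the switching chain, and we use such a dead end to make progress.

## 2. Configurations and switches

The word *edge* always refers to an edge of an ordinary cycle, and a cycle of length two consists of two parallel edges. Edges are labelled objects that keep their identity when their ends are moved. In set-theoretic expressions, an edge or hyperedge stands for its set of vertices.

A *configuration* consists of the following.

* Cycles of lengths $m_1,\dots,m_s,n_1+1,\dots,n_t+1$ with vertices in $V$. They may overlap arbitrarily: edges of different cycles count as different even if they have the same ends. One edge in each of the last $t$ cycles is a *dummy*, and all other edges are *real*.
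* A *matching*, which assigns distinct hyperedges to some of the real edges, so that each matched edge is contained in its hyperedge.

The *size* of a configuration is the number of matched edges. Configurations exist, because all the cycle lengths lie between $2$ and $n$ and the matching may be empty.

It suffices to find a configuration in which every real edge is matched. Deleting the dummy edges and replacing each real edge by its hyperedge then gives the required Berge cycles and paths.

Fix a configuration and two distinct vertices $x,y$, and let $\tau$ be the transposition of $V$ that swaps them. It also acts as an involution on the hyperedges, sending the $i$th copy of a set $S$ to the $i$th copy of $\tau S$.

**Partners.** In each cycle, we pair up the edges having exactly one end in $\{x,y\}$. These are precisely the edges whose set of ends is changed by $\tau$.

* If the cycle contains exactly one of $x,y$, its two edges at that vertex are *partners*. Applying $\tau$ to both edges replaces that vertex by the other one.
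* If the cycle contains both $x$ and $y$, it consists of two $x$–$y$ paths. On each such path of length at least two, the first and last edges are *partners*. Applying $\tau$ to both edges turns $x\,u\cdots v\,y$ into $y\,u\cdots v\,x$ (possibly $u=v$). This is again an $x$–$y$ path with the same interior vertices.

So if we apply $\tau$ to any set of edges that is closed under taking partners, each cycle remains a cycle of the same length.

**The auxiliary graph.** Let $\Gamma$ be the graph whose nodes are all the edges, real and dummy, and all the hyperedges. In $\Gamma$ we join

* each edge to its partner, if it has one;
* each matched edge to its hyperedge;
* each hyperedge $L$ to $\tau L$, if $\tau L\ne L$.

Every node has degree at most two. The following nodes have degree at most one: unmatched edges, unmatched hyperedges, and hyperedges containing both $x$ and $y$. Call these nodes *terminals*. Then
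$$\text{each component of $\Gamma$ contains at most two terminals.} \tag{2}$$

To *switch* a component $Q$ of $\Gamma$, apply $\tau$ to the ends of every edge in $Q$, and if that edge was matched to $L$, match it to $\tau L$ instead. Edges outside $Q$ keep their ends and their hyperedges.

**Lemma.** *Switching $Q$ gives a configuration in which the same edges are matched. If a hyperedge $B$ in $Q$ was unmatched before the switch, then $\tau B$ is unmatched after it.*

*Proof.* The set of edges in $Q$ is closed under taking partners, so the cycles remain cycles of the same lengths. Each matched edge still lies in its hyperedge, since $g\subseteq L$ implies $\tau g\subseteq\tau L$. A matched edge belongs to $Q$ exactly when its hyperedge does, and $\tau$ permutes the hyperedges in $Q$. Hence distinct edges still receive distinct hyperedges, and an edge receives $\tau B$ only if it previously had $B$. ∎

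## 3. Proof of the Theorem

Suppose that no configuration matches every real edge. A *state* is a configuration of maximum size together with a pair $(e,B)$, where $e$ is an unmatched real edge and $B$ is an unmatched hyperedge. States exist, because by (1) there are at least as many hyperedges as real edges.

The *defect* of a state is $|e\setminus B|$. Let $d$ be the least defect of any state, and call a state *optimal* if its defect is $d$. We have $d\ge1$, since otherwise we could match $e$ to $B$ and increase the size.

**Claim.** *In an optimal state with pair $(e,B)$, let $K$ be any hyperedge with $e\subseteq K\subseteq e\cup B$. Then $K$ is matched to an edge $f$, and:*

*(a) $f\setminus B=e\setminus B$, and matching $K$ to $e$ instead of $f$ gives an optimal state with pair $(f,B)$;*

*(b) $e\cup f=K$.*

*Proof.* If $K$ were unmatched, we could match it to $e$ and increase the size. So $K$ is matched to some real edge $f$, and giving $K$ to $e$ instead yields a state with pair $(f,B)$. We have
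$$f\setminus B\subseteq K\setminus B=e\setminus B,$$
and the minimality of $d$ forces equality. This proves (a).

For (b), return to the original state and suppose there is a vertex $y\in K\setminus(e\cup f)$. Then $y\in B$. Choose $x\in e\setminus B=f\setminus B$, and form $\tau$ and $\Gamma$ for these two vertices. The vertex set of $\tau B$ is $(B\setminus\{y\})\cup\{x\}$. Both $e$ and $f$ contain $x$ and avoid $y$, so
$$|e\setminus\tau B|=|f\setminus\tau B|=d-1. \tag{3}$$
Since $x,y\in K$, the nodes $B$, $e$ and $K$ are three distinct terminals of $\Gamma$.

Switch the component $Q$ containing $B$. By the Lemma, the size is unchanged, and both $e$ and $\tau B$ are now unmatched.

* If $e$ is not in $Q$, its ends have not moved. By (3), the pair $(e,\tau B)$ gives a state of defect $d-1$.
* If $e$ is in $Q$, then by (2) the terminal $K$ is not in $Q$, and hence neither is its neighbour $f$. So $f$ has not moved and is still matched to $K$. The new ends of $e$ still lie in $K$, because $\tau K=K$. Match $K$ to $e$ instead of $f$. By (3), the pair $(f,\tau B)$ gives a state of defect $d-1$.

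Both cases contradict the minimality of $d$, which proves (b). ∎

Now fix an optimal state with pair $(e,B)$. Since $|e|\le k\le|e\cup B|$, there is a hyperedge $K$ with $e\subseteq K\subseteq e\cup B$. By the Claim, $K=e\cup f$ for an edge $f$ that shares with $e$ the $d$ vertices of $e\setminus B$. Therefore
$$3\le k=|e\cup f|\le4-d,$$
which forces $k=3$ and $d=1$.

We may thus write $e=\{x,a\}$ and $B=\{a,b,c\}$ with $x\notin B$. Fix one copy of each of the triples $xab$, $xac$ and $xbc$.

By (b), the hyperedge $xab$ is matched to an edge $f$ with ends $x,b$. By (a), giving $xab$ to $e$ produces an optimal state with pair $(f,B)$, and this exchange does not affect $xbc$. Applying the Claim to the new state and the hyperedge $xbc$ shows that $xbc$ is matched to an edge with ends $x,c$. So this was also true in the original state.

The same argument with $b$ and $c$ interchanged shows that, in the original state, $xbc$ is matched to an edge with ends $x,b$. This is a contradiction, and the Theorem follows. ∎

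**Remark.** The hypothesis $k\ge3$ was used only after the Claim, and it cannot be dropped: $K_4$ has no decomposition into two triangles. Uniformity, however, is not needed. Consider any finite multi-hypergraph on $V$ in which all hyperedges have size at least three and the multiplicity of a set depends only on its size. The proof applies unchanged if we replace the right side of (1) by the number of hyperedges and put $k=|B|$ after the Claim.
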